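# A short proof of the omnibus central limit theorems for Fréchet means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Lin proved two central limit theorems for sample Fréchet means: an omnibus theorem on metric spaces, and a theorem on Riemannian manifolds that allows mass near the cut locus. We derive both from one comparison of two values of the empirical Fréchet function. The first theorem then follows from Taylor's formula, and the second from two triangle inequalities and Cauchy–Schwarz. No empirical process theory, fixed point theorem or structure theory of the cut locus is needed.

## 1. Introduction

### Setting

Let $Y_1,Y_2,\dots$ be i.i.d. with law $Q$ on a metric space $(S,\rho)$. Write $E\psi=\int\psi\,dQ$ and $E_n\psi=\frac1n\sum_{j\le n}\psi(Y_j)$. The Fréchet functions are
$$F(p)=E\rho^2(p,\cdot),\qquad F_n(p)=E_n\rho^2(p,\cdot).$$
Throughout, $F$ is finite and has a unique minimizer $\mu$, and $\mu_n$ is any measurable choice of a minimizer of $F_n$.

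Let $G\ni\mu$ be a measurable subset of $S$, not necessarily open. Let $\phi$ be a homeomorphism from $G$ onto an open set $U\subset\mathbb R^s$, translated so that $\phi(\mu)=0$. Put
$$h(x,q)=\rho^2(\phi^{-1}(x),q),\qquad f=F\circ\phi^{-1},\qquad f_n=F_n\circ\phi^{-1}.$$
Set $\nu_n=\phi(\mu_n)$ if $\mu_n\in G$, and $\nu_n=0$ otherwise. Let $g(q)$ and $H(q)$ be the gradient and Hessian of $h(\cdot,q)$ at $0$. Both theorems have the conclusion
$$\sqrt n\,\nu_n\Rightarrow N(0,\Lambda^{-1}C\Lambda^{-1}),\qquad \Lambda=EH,\quad C=\operatorname{Cov}g(Y_1).\tag{1}$$
We write $|\cdot|$ for Euclidean and operator norms, and "w.h.p." for "with probability tending to one".

**Theorem A** ([BL, Theorem 2.2]). *Let $\mu_n\to\mu$ in probability and $P(\mu_n\in G)\to1$. Suppose that $h(\cdot,q)\in C^2(U)$ for $Q$-a.e. $q$, that $E|g|^2$ and $E|H|$ are finite, and that $\Lambda$ is nonsingular. Suppose also that $Eu_\varepsilon\to0$ as $\varepsilon\to0$, where*
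$$u_\varepsilon(q)=\sum_{i,j}\sup_{|x|<\varepsilon}|D_{ij}h(x,q)-D_{ij}h(0,q)|.$$
*Then (1) holds.*

These are assumptions (A1)–(A6) of [BL], together with consistency. In [BL], almost sure consistency is stated just before the list of assumptions and is used in the proof. Section 4 shows that consistency cannot be omitted.

For the second theorem, $S=M$ is a complete connected Riemannian manifold of dimension $d$, and $\phi=\log_\mu$. Write $\operatorname{Cut}(p)$ for the cut locus of $p$, and $\operatorname{Cut}(B)=\bigcup_{p\in B}\operatorname{Cut}(p)$.

**Theorem B** ([BL, Theorem 3.3]). *Suppose that*

*(i) $Q(\operatorname{Cut}(B(\mu,\varepsilon)))=O(\varepsilon^\alpha)$ as $\varepsilon\to0$, for some $\alpha>2$;*

*(ii) $f$ is $C^2$ near $0$, with nonsingular Hessian at $0$.*

*Then $\operatorname{Hess}f(0)=EH$, and (1) holds.*

Our $\alpha$ is $d-c$ in [BL]. That paper also assumes a continuous density near $\operatorname{Cut}(\mu)$ and moment bounds on the derivatives of $h$. We need neither.

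### Previous proofs

Theorem A is proved in [BL] by the classical method, used for Fréchet means in [BP05]. One expands $\nabla f_n(\nu_n)=0$, proves convergence of a matrix of second derivatives at random intermediate points, and inverts that matrix. One also differentiates under the integral to get $Eg=0$.

Theorem B is harder, because the cut loci of the data can make $f_n$ nonsmooth on every fixed ball about $0$. It has a separate proof in [BL]. That proof shows that these cut loci w.h.p. miss a ball of radius $n^{-1/2}\log n$, and finds a zero of $\nabla f_n$ there by Brouwer's theorem. Identifying this zero with a global minimizer needs a further argument, since $f_n$ has been controlled only on the shrinking ball.

The later treatments I know use empirical processes:

- Eltzner and Huckemann [EH] adapt the M-estimation theorem [vdV, Theorem 5.23]. This gives a limit law in terms of the expansion of $f$.
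- Hotz, Le and Wood [HLW] treat compact manifolds by a Donsker argument. They relate $\operatorname{Hess}f(0)$ to $EH$ using the fine structure of the cut locus.
- Pal [Pa] shortens their probabilistic step by quoting [vdV, Theorem 5.23]. This is the shortest route I know. As Pal notes, it still rests on bracketing entropy bounds.
- Nakabayashi [Na] combines semiconcavity with bracketing, and treats complete manifolds under a moment of order greater than two.

These works also cover cases outside Theorems A and B, such as degenerate Hessians or cut loci of codimension one.

### What is new

We give one elementary proof of both theorems. The main observation is that hypothesis (i) makes the second-order Taylor remainder of $h$ dominated on a *fixed* ball, even though $h$ need not be differentiable there. The ordinary law of large numbers can then replace empirical process theory. This proves the following stronger form of Theorem B. Put
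$$r(q)=\rho(\mu,q),\qquad \tau(q)=\rho(\mu,\operatorname{Cut}(q))\in[0,\infty].$$

**Theorem C.** *On a complete connected Riemannian manifold, suppose $E(r/\tau)<\infty$. Then $H$ is integrable, and $f(x)=f(0)+\frac12x\cdot\Lambda x+o(|x|^2)$ with $\Lambda=EH$. If $\Lambda$ is nonsingular, then (1) holds.*

For Theorem A, whose classical proof is already short, the saving is modest. We remove the intermediate points, the random matrix inverse and the separate differentiation under the integral. For Theorem B, one elementary inequality (Lemma 2) replaces both the entropy bounds and the analysis of the cut locus.

The tools have a history. Completing the square in a quadratic approximation is standard in M-estimation [Po, Chapter VII], [vdV, Theorem 5.23]. There the $\sqrt n$ rate is proved first; here one comparison gives the rate and the limit together. Bounding a distance function by the distance to a nearby point of a geodesic is Calabi's barrier trick [Ca]. Extendability of geodesics was used for convergence rates of barycenters, under curvature bounds, in [ALP]. Tail bounds on the distance to $\operatorname{Cut}(q)$ are used for regularity of $f$ in [Na].

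## 2. One comparison

**Proposition 1.** *Let $\mu_n\to\mu$ in probability and $P(\mu_n\in G)\to1$. Suppose $g$ and $H$ exist a.e., with $E|g|^2$ and $E|H|$ finite. Suppose that, for small $\varepsilon>0$ and a.e. $q$,*
$$\big|h(x,q)-h(0,q)-g(q)\cdot x-\tfrac12x\cdot H(q)x\big|\le w_\varepsilon(q)|x|^2\quad\text{for all }|x|<\varepsilon,\tag{2}$$
*where $Ew_\varepsilon\to0$ as $\varepsilon\to0$. Then $f(x)=f(0)+\frac12x\cdot\Lambda x+o(|x|^2)$. If $\Lambda$ is nonsingular, then (1) holds.*

*Proof.* Averaging (2) over $Q$ gives
$$f(x)=f(0)+Eg\cdot x+\tfrac12x\cdot\Lambda x+o(|x|^2).$$
Since $0$ minimizes $f$, we have $Eg=0$ and $\Lambda$ is positive semidefinite.

Now let $\Lambda$ be nonsingular, so that $\|x\|^2=\frac12x\cdot\Lambda x$ defines a norm. Put $z_n=-\Lambda^{-1}E_ng$. By the classical CLT, $\sqrt n\,z_n$ has the limit law in (1). Also
$$E_ng\cdot x+\tfrac12x\cdot\Lambda x=\|x-z_n\|^2-\|z_n\|^2 .$$
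Averaging (2) over the sample therefore gives, for all $|x|<\varepsilon$,
$$\big|f_n(x)-f_n(0)-\|x-z_n\|^2+\|z_n\|^2\big|\le\big(E_nw_\varepsilon+\tfrac12|E_nH-\Lambda|\big)|x|^2.\tag{3}$$

Fix $0<\eta\le\frac14$. By the law of large numbers, the coefficient on the right tends to $Ew_\varepsilon$. So we can fix $\varepsilon$ such that, w.h.p., the right side is at most $\eta\|x\|^2$ for all $x$. Moreover, w.h.p. $|\nu_n|<\varepsilon$, $|z_n|<\varepsilon$ and $f_n(\nu_n)\le f_n(z_n)$. Using (3) at these two points,
$$\|\nu_n-z_n\|^2\le\eta\big(\|\nu_n\|^2+\|z_n\|^2\big)\le2\eta\|\nu_n-z_n\|^2+3\eta\|z_n\|^2 .$$
Thus $n\|\nu_n-z_n\|^2\le6\eta\,n\|z_n\|^2$ w.h.p. Since $n\|z_n\|^2$ is tight and $\eta$ is arbitrary, $\sqrt n(\nu_n-z_n)\to0$ in probability. This gives (1). ∎

**Proof of Theorem A.** Taylor's formula gives (2) with $w_\varepsilon=u_\varepsilon$. ∎

**Remark (a shortcut for Theorem A alone).** In the smooth case the same estimate can be made with gradients. The mean value inequality gives $|\nabla h(x,q)-g(q)-H(q)x|\le u_\varepsilon(q)|x|$ for $|x|<\varepsilon$. Average this over the sample at $x=\nu_n$, where $\nabla f_n=0$ w.h.p. Given $0<\eta\le\frac12$, for small $\varepsilon$ we get w.h.p.
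$$|E_ng+\Lambda\nu_n|\le\big(E_nu_\varepsilon+|E_nH-\Lambda|\big)|\nu_n|\le\eta|\Lambda\nu_n|.$$
As $\nu_n\to0$ in probability, this forces $E_ng\to0$, so $Eg=0$ by the law of large numbers. It also gives $|E_ng+\Lambda\nu_n|\le2\eta|E_ng|$, and (1) follows as before. Proposition 1 has the advantage that it needs no derivatives away from $0$, which is what Theorem B requires.

## 3. Two triangle inequalities

Let $M$ be complete and connected. Identify $T_\mu M$ isometrically with $\mathbb R^d$, and write $\exp=\exp_\mu$. We use only these textbook facts [Sa, Chapter III]:

- Closed balls are compact.
- A geodesic minimizes length exactly up to its cut point, and forever if it has none.
- The set $\{(p,q):q\in\operatorname{Cut}(p)\}$ is closed, symmetric and disjoint from the diagonal. Off this set $\rho^2$ is smooth, and its gradient in $p$ is $-2\log_pq$.

In particular $\tau$ is lower semicontinuous, hence measurable, and vanishes exactly on $\operatorname{Cut}(\mu)$. For all other $q$, the function $h(x,q)=\rho^2(\exp x,q)$ is smooth near $x=0$, and $g(q)=-2\log_\mu q$.

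**Lemma 2.** *There are constants $a,A>0$ such that, for all $q\notin\operatorname{Cut}(\mu)$ and all $|x|\le a$,*
$$|h(x,q)-h(0,q)-g(q)\cdot x|\le K(q)|x|^2,\qquad K=1+A\Big(1+\frac ra+\frac r\tau\Big).\tag{4}$$

The radius $a$ does not depend on $q$, so $\exp x$ may lie on or beyond the cut locus of $q$.

*Proof.* Choose $a$ so small that no point of the closed ball $\bar B(\mu,a)$ is a cut point of another. Then $\rho^2(\exp x,\exp y)$ is smooth on the compact set $|x|,|y|\le a$. Taylor's formula in $x$ gives a constant $A$ such that, on this set,
$$\big|\rho^2(\exp x,\exp y)-|y|^2+2x\cdot y\big|\le A|x|^2 .$$
This proves (4) when $r\le a$. Combined with $\rho\le(\rho^2+t^2)/(2t)$, it also gives
$$\rho(\exp x,\exp tv)\le t-v\cdot x+\frac{A|x|^2}{2t}\qquad(|v|=1,\ 0<t\le a).\tag{5}$$

Now let $r>a$, and write $\log_\mu q=rv$ with $|v|=1$. Put
$$t=\min(a,\tau),\qquad q_\pm=\exp(\pm tv),\qquad p=\exp x.$$
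The minimizing geodesic from $q$ to $\mu$ passes through $q_+$, and its continuation reaches $q_-$. Its cut point, if any, lies at least $\tau$ beyond $\mu$. It therefore minimizes as far as $q_-$, so $\rho(q,q_\pm)=r\mp t$. The triangle inequality gives
$$r+t-\rho(p,q_-)\le\rho(p,q)\le r-t+\rho(p,q_+).$$
Applying (5) with $-v$ on the left and with $v$ on the right, we get
$$|\rho(p,q)-r+v\cdot x|\le\frac{A|x|^2}{2t}.$$
Finally, $g(q)=-2rv$, so
$$h(x,q)-h(0,q)-g(q)\cdot x=\big(\rho(p,q)-r\big)^2+2r\big(\rho(p,q)-r+v\cdot x\big).$$
Since $|\rho(p,q)-r|\le|x|$, this is at most $(1+Ar/t)|x|^2$ in absolute value. Now use $1/t\le1/a+1/\tau$. ∎

Consistency on $M$ is well known [BP03]. We include a proof for completeness.

**Lemma 3.** *If closed balls in $S$ are compact, then $\mu_n\to\mu$ almost surely.*

*Proof.* By Minkowski's inequality, $\sqrt{F_n}$ and $\sqrt F$ are $1$-Lipschitz. The strong law on a countable dense set then gives, almost surely, $F_n\to F$ uniformly on compact sets. The sequence $\mu_n$ is bounded, because
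$$\rho(\mu_n,\mu)\le\sqrt{F_n(\mu_n)}+\sqrt{F_n(\mu)}\le2\sqrt{F_n(\mu)} .$$
Passing to the limit in $F_n(\mu_n)\le F_n(\mu)$ shows that each of its limit points minimizes $F$, and so equals $\mu$. ∎

**Proof of Theorem C.** Since $r/\tau=\infty$ on $\operatorname{Cut}(\mu)$, that set is $Q$-null. We have $E|g|^2=4Er^2=4F(\mu)<\infty$, and so also $EK<\infty$. Dividing (4) by $|x|^2$ and letting $x\to0$ along rays gives $|H|\le2K$.

For $\varepsilon\le a$, let $w_\varepsilon(q)$ be the smallest constant for which (2) holds. It is measurable, being a supremum over rational $x$. By (4), $w_\varepsilon\le2K$. Since $h(\cdot,q)$ is smooth near $0$, we have $w_\varepsilon(q)\to0$ for a.e. $q$. Dominated convergence gives $Ew_\varepsilon\to0$. By Lemma 3, Proposition 1 applies with $G=B(\mu,a)$. ∎

**Proof of Theorem B.** By symmetry of the cut relation, $\{\tau<\varepsilon\}=\operatorname{Cut}(B(\mu,\varepsilon))$. Hence (i) gives
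$$E\tau^{-2}\le1+\sum_{k\ge0}4^{k+1}Q(\tau<2^{-k})<\infty .$$
By Cauchy–Schwarz, $E(r/\tau)\le\big(F(\mu)\,E\tau^{-2}\big)^{1/2}<\infty$. The expansion in Theorem C shows that $\Lambda=\operatorname{Hess}f(0)$, which is nonsingular by (ii). Theorem C now gives (1). ∎

## 4. Remarks on the hypotheses

**The two-sphere.** If $Q$ has bounded support, in particular if $M$ is compact, then $E\tau^{-1}<\infty$ is enough for Theorem C. Theorem B then holds for every $\alpha>1$. On $S^d$ we have $\tau(q)=\rho(q,-\mu)$, so a bounded density near $-\mu$ gives $\alpha=d$. The proof thus includes $S^2$, which was left open in [BL] and later treated by empirical process methods [EH, HLW].

**The exponent $\alpha=1$ cannot be included.** On the unit circle, $H=2$ almost everywhere. If $Q$ has a continuous density $\psi$, then $f''(0)=2-4\pi\psi(-\mu)$ [HH; see also EH, Section 1]. So $\operatorname{Hess}f(0)\ne EH$ whenever $\psi(-\mu)>0$.

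**Consistency is necessary in Theorem A.** Given $P(\mu_n\in G)\to1$, conclusion (1) itself implies $\mu_n\to\mu$ in probability. The other hypotheses do not imply it. To see this, take
$$S=\big((-1,1)\times\{-1,1\}\big)\setminus\{(0,-1)\}\subset\mathbb R^2$$
with the Euclidean distance. Let $Y_j=(X_j,\sigma_j)$, where $X_j$ is uniform on $(-1,1)$ and $\sigma_j$ is an independent fair sign. Then $F(x,y)=x^2+\frac73$ has the unique minimizer $(0,1)$.

Take $G=S$, $\phi(x,1)=x$ and $\phi(x,-1)=x+3$. The second derivative of $h$ is identically $2$, and (A1)–(A6) of [BL] all hold. But almost surely $\mu_n=(\bar X_n,-1)$ whenever $\bar\sigma_n<0$. Hence $P(\nu_n>2)\to\frac12$, and (1) fails.
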